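\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\law}{\operatorname{law}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Limit laws for the $L^p$ discrepancy of Kronecker sequences and lattices in all dimensions}
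\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove limit laws, with normalisation $(\log N)^d$, for the $L^p$ discrepancy of the Kronecker sequence $n\alpha$ and of the associated lattice point set, where $\alpha$ is a random point of the $d$-torus. The results hold for every $d\ge1$ and every $1\le p<\infty$, and for $p=2$ the limit is found in closed form.
The case $d=1$, $p=2$ settles two conjectures of Borda, on irrational and on rational planar lattices.
Moreover, the entire value distribution of the discrepancy function converges, together with all its moments, to a random probability measure built from a Poisson process.
\end{abstract}

\section{Introduction}
\label{sec:intro}

By Weyl's equidistribution theorem, the Kronecker sequence $n\alpha$ visits every box in $\T^d$ with the expected frequency for almost every $\alpha\in\T^d$. The error is recorded by the discrepancy function
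\[
D(t,x_1,\dots,x_d)=\#\big\{n\in\Z\cap[0,t):\{n\alpha_i\}<x_i\text{ for all }i\big\}-t\,x_1\cdots x_d .
\]
Two versions of it are standard:
\begin{align*}
\text{\emph{sequence case:}}\quad & D_N(x)=D(N,x_1,\dots,x_d), && x\in[0,1]^d,\\
\text{\emph{lattice case:}}\quad & D_N(x)=D(Nx_0,x_1,\dots,x_d), && x\in[0,1]^{d+1}.
\end{align*}
The second is the discrepancy function of the lattice point set $\{(n/N,\{n\alpha\}):0\le n<N\}$.
The norm $\|D_N\|_p$ is the \emph{$L^p$ discrepancy}, a basic measure of the quality of a point set for numerical integration. In the lattice case, Roth's bound~\cite{Roth} gives $\|D_N\|_2\gg(\log N)^{d/2}$. For $d=1$, Davenport~\cite{Davenport} attained this order by taking $\alpha$ badly approximable and \emph{symmetrising}, that is, adjoining the reflected points $(n/N,\{-n\alpha\})$.

Typical frequencies behave quite differently, because of small divisors. Beck~\cite{Beck} proved that $\|D_N\|_\infty\ll(\log N)^d(\log\log N)^{1+\epsilon}$ almost surely, extending a theorem of Khintchine to all $d$.
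The study of limit laws for random $\alpha$ began with Kesten~\cite{Kesten60}, who obtained a Cauchy law for the discrepancy of a single randomly placed interval. Dolgopyat \& Fayad~\cite{DF20} extended this to a single randomly placed and randomly tilted box in $\T^d$, with normalisation $(\log N)^d$.\footnote{Work in progress that removes the randomness in the shape of the box has been announced, see \url{https://www.math.pku.edu.cn/puremath/xzhd/xzbghky/157464.htm}.}

Much less is known about norms of $D_N$, which involve all boxes at once. In~\cite[Section~3.2]{DF15} it is asked whether the maximal discrepancy, divided by $(\log N)^d$, converges in distribution. For $d=1$, the supremum norm is too large for this by a factor $\log\log N$, by another theorem of Kesten~\cite{Kesten64}. For the $L^2$ norm and $d=1$, Borda~\cite{Borda} proved that the squared discrepancy of the \emph{symmetrised} lattice, multiplied by $5\pi^3/\log^2N$, converges to the standard L\'evy distribution. He then wrote:
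\begin{quote}
We conjecture that a similar result holds for the unsymmetrized lattice as well, i.e.\ if $\alpha$ is chosen randomly from $[0,1]$ with an absolutely continuous distribution, then $D_2^2(L(\alpha,N))/\log^2N$ has a nondegenerate limit distribution as $N\to\infty$.
\end{quote}
Here $D_2(L(\alpha,N))$ is our $\|D_N\|_2$. A second conjecture in~\cite{Borda} is the corresponding statement for the rational lattice generated by a random Farey fraction. Stable laws for some related one-dimensional Diophantine sums were obtained later in~\cite{BFH}. Both~\cite{Borda} and~\cite{BFH} depend on continued fractions. As far as we know, no limit law for the $L^p$ discrepancy was available when $d\ge2$ or when $p\ne2$.

In this paper, we prove both conjectures as special cases of a result for all $d$ and all finite $p$. Let $\alpha$ have any absolutely continuous distribution on $\T^d$. In both the sequence case and the lattice case, we show the following.
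\begin{itemize}
\item[(i)] For every $1\le p<\infty$, the random variables $\|D_N\|_p/(\log N)^d$ converge in distribution, and the limit has support $[0,\infty)$. So the question in~\cite{DF15} has a positive answer once the supremum is replaced by any $L^p$ norm.
\item[(ii)] For $p=2$, the limit is an explicit function of two independent normal variables. For lattices with $d$ even, its square has a L\'evy distribution.
\item[(iii)] The value distribution of $x\mapsto D_N(x)/(\log N)^d$, viewed as a random probability measure, converges in distribution in every Wasserstein space.
\end{itemize}

The form of the limit in (iii) has precedents. Dolgopyat \& Fayad~\cite{DF20} sum the Fourier modes along each resonant direction and show that the resonances are asymptotically Poisson. Dolgopyat \& Sarig~\cite{DS} use random measures of this kind for the temporal distribution of sawtooth sums over circle rotations.
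There are three further points to deal with here. First, the Poisson laws in~\cite{DF20}, and the related ones in~\cite{BG}, concern lattices with a density on the whole space of lattices. This is why the box is tilted in~\cite{DF20}. We give a direct proof in which only $\alpha$ is random. Second, our boxes have a corner fixed at the origin, so part of the cancellation has to come from $\alpha$ alone. Third, we need approximations in $L^p$ rather than in measure. We obtain them by proving an $L^1$ approximation that saves a power of $\log N$, and interpolating with Beck's bound.

\begin{rmk}
We do not give rates of convergence. Rational lattices are treated only in the setting of Borda's conjecture, namely for $d=1$ with an average over the denominator.
\end{rmk}

We proceed as follows. Section~\ref{sec:informal} explains the mechanism behind the results and lists some explicit limit laws. The limiting random measure is constructed in Section~\ref{sec:limit}. Section~\ref{sec:res} contains the estimates for resonances, including the Poisson law. Section~\ref{sec:main} contains the precise statement of (iii), Theorem~\ref{thm:main}, and its proof. The examples, including both conjectures, are deduced in Section~\ref{sec:ex}.

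\paragraph{Notation}
Throughout, $N$ is a large integer and $L=\log N$. The constants implied by $O$ and $\ll$ may depend on $d$, $p$ and on fixed test functions. We set $e(t)=e^{2\pi it}$ and $\hat\psi(y)=\int\psi(t)e(-ty)\,dt$. Euler's function is $\phi$ and the divisor function is $\tau$.

For functions of $\alpha$, the symbols $\PP$, $\E$ and $|\cdot|_2$ denote probability, expectation and $L^2$ norm for \emph{Lebesgue} measure on $\T^d$. An event holds \emph{with high probability} if its Lebesgue measure tends to $1$. Convergence in distribution is written $\to_w$.

Let $I=\{0,\dots,d\}$ in the lattice case. In the sequence case, let $I=\{1,\dots,d\}$ and set $x_0=1$. Then $D_N(x)=D(Nx_0,x_1,\dots,x_d)$ is a function on $[0,1]^I$ in both cases. For a function $F$ of $x$, both $\|F\|_p$ and $\law F$ refer to Lebesgue measure on $[0,1]^I$.

Finally, fix a smooth even function $\chi:\R\to[0,1]$, nonincreasing on $[0,\infty)$, with $\chi=1$ on $[-1,1]$ and $\chi=0$ outside $(-2,2)$.

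\section{Informal overview and examples}
\label{sec:informal}

The Fourier modes of $D_N$ are indexed by integer vectors $v=(m,k)\in\Z\times\Z^d$. Put $\xi=m-k\cdot\alpha$ and $Z=L^dk_1\cdots k_d\,\xi$. The mode $v$ is visible on the scale $L^d$ when $Z$ is of order one, and we then speak of a \emph{resonance}. If a primitive vector $v$ is resonant then so are its multiples $\ell v$. Together they contribute approximately
\[
Z^{-1}P(Nx_0\xi,k_1x_1,\dots,k_dx_d)
\]
to $L^{-d}D_N(x)$, where the \emph{profile} $P:\T^{d+1}\to\R$ is given by
\begin{equation}\label{eq:P}
P=\sum_{\ell\neq0}P_\ell,\qquad
P_\ell(\theta_0,\dots,\theta_d)=\prod_{j=0}^d\frac{e(\ell\theta_j)-1}{2\pi i\ell}.
\end{equation}
The numbers $Z$ form a Poisson process in the limit. Different resonances oscillate in $x$ on very different scales, so their profiles are sampled independently.

When $P$ has nonzero mean, the mean of $L^{-d}D_N$ behaves like a multiple of the conditionally convergent series $\sum Z^{-1}$. It is as large as the fluctuations in $x$ and is driven by the same resonances. This is the term that symmetrisation removes.

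The statements in the following examples are proved in Section~\ref{sec:ex}. Let $G,G'$ be independent standard normal variables, and define the deterministic functions
\[
h_s(y)=\E|y+sG|,\qquad y\in\R,\ s\ge0.
\]

\begin{example}[Planar lattices]\label{ex:1}
In the lattice case with $d=1$,
\begin{equation}\label{eq:Borda}
\frac{\|D_N\|_2}{\log N}\to_w\frac{h_{\sqrt{3/5}}(G)}{2\pi|G'|}.
\end{equation}
This proves the first conjecture in~\cite{Borda}.
\end{example}

\begin{example}[Rational planar lattices]\label{ex:2}
Let $\cF_N$ be the set of reduced fractions $a/q\in[0,1)$ with $q\le N$. Let $D^{a/q}$ be the discrepancy function of $\{(n/q,\{na/q\}):0\le n<q\}$. If $a/q$ is uniformly distributed in $\cF_N$, then for each $1\le p<\infty$ the variables $\|D^{a/q}\|_p/\log q$ have the same limit law as in the irrational lattice case. For $p=2$ this is~\eqref{eq:Borda}, which proves the second conjecture in~\cite{Borda}.
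\end{example}

\begin{example}[The sequence $n\alpha$]\label{ex:3}
In the sequence case with $d=1$,
\[
\frac{\|D_N\|_2}{\log N}\to_w\frac{h_{\sqrt{1/3}}(G)}{2\pi|G'|}.
\]
\end{example}

\begin{example}[Lattices in higher dimensions]\label{ex:4}
If $d$ is even then $P$ has mean zero, and in the lattice case
\[
\frac{\|D_N\|_2^2}{(\log N)^{2d}}\to_w\frac{c_d}{G^2},\qquad
c_d=\frac{(2^{d+1}-1)\,\zeta(2d+2)}{4\pi^{2d+1}\,(d!\,\zeta(d+1))^2}.
\]
The variable $G^{-2}$ has the standard L\'evy distribution. For lattices in the three-dimensional cube, $c_2=\pi/(2160\,\zeta(3)^2)$. The formula for general $d$ is~\eqref{eq:general}.
\end{example}

\section{Poisson series and Wasserstein spaces}
\label{sec:limit}

Here we construct the limiting object. For $1\le p<\infty$, let $\cW_p$ be the space of probability measures on $\R$ with finite $p$-th moment. It is a Polish space under the Wasserstein metric $W_p$, which is the infimum of $\|X-X'\|_p$ over all couplings $(X,X')$ of the two measures~\cite[Chapter~6]{Villani}. The mean, and the $p$-th root of the $p$-th absolute moment, are $1$-Lipschitz functions on $\cW_p$.

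Note that $|P_\ell|\le\ell^{-2}$. On expanding the product in~\eqref{eq:P}, we see that $P$ is a linear combination of the periodic Bernoulli function of order $d+1\ge2$, evaluated at sums of coordinates. Hence $P$ is real and Lipschitz. For $\theta\in\T$, define $P^\theta:\T^I\to\R$ by
\[
P^\theta(u)=P(u)\quad\text{(lattice case)},\qquad
P^\theta(u)=P(\theta,u)\quad\text{(sequence case)}.
\]
Let $\mu(\theta)$ and $\sigma(\theta)$ be the mean and the standard deviation of $P^\theta$ on $\T^I$.

Let $\eta=\sum_j\delta_{(z_j,\theta_j)}$ be a locally finite point configuration in $\R\times\T$, with $0<|z_1|\le|z_2|\le\cdots$. Let $U_1,U_2,\dots$ be independent and uniform on $\T^I$. For $R\ge1$, set
\[
X_R[\eta]=\sum_j\chi(z_j/R)\,\frac{P^{\theta_j}(U_j)}{z_j}.
\]
We regard this as a function of $U=(U_j)$ with $\eta$ fixed, and its norms $\|\cdot\|_p$ are taken with respect to $U$. Denote its law by $\nu_R[\eta]$ and its mean by $m_R[\eta]=\sum_j\chi(z_j/R)\mu(\theta_j)/z_j$. The Marcinkiewicz--Zygmund inequality for sums of independent centred variables gives, for $R'\ge R$,
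\begin{equation}\label{eq:MZ}
\|X_{R'}[\eta]-X_R[\eta]\|_p\ll\Big(\sum_{|z_j|>R}z_j^{-2}\Big)^{1/2}+\big|m_{R'}[\eta]-m_R[\eta]\big|.
\end{equation}

From now on, $\eta$ denotes the Poisson process on $\R\times\T$ with intensity $\rho\,dz\,d\theta$, where
\[
\rho=\frac{2^{d-1}}{d!\,\zeta(d+1)}.
\]
The difference $m_{R'}[\eta]-m_R[\eta]$ has expectation zero since $\chi$ is even. By Campbell's formula, both terms on the right of~\eqref{eq:MZ} have second moment $O(1/R)$. Hence $X_R[\eta]$ converges in probability as $R\to\infty$, as a random element of $L^p(U)$, for every $p<\infty$.

\begin{defn}
Let $X=X[\eta]$ be this limit and let $\nu=\nu[\eta]$ be its law with $\eta$ fixed. Thus $\nu$ is a random element of $\cW_p$, and $\|X\|_p$ is a random variable depending on $\eta$.
\end{defn}

\begin{prop}\label{prop:limit}
\begin{itemize}
\item[(a)] The distribution of $\|X\|_p$ has support $[0,\infty)$.
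\item[(b)] $\|X\|_2$ is distributed as $\pi\rho\,H(G)/|G'|$, where $H(y)=\int_\T h_{\sigma(\theta)}(\mu(\theta)y)\,d\theta$.
\end{itemize}
\end{prop}

\begin{proof}
(a) Fix $t,\epsilon>0$. Write $X=X'+X''$, where $X'=\sum_{|z_j|\le R}P^{\theta_j}(U_j)/z_j$. The estimate above applies equally to a sharp cutoff, so $\|X''\|_p<\epsilon$ with positive probability if $R$ is large. For large $R$, there is also a positive probability that $\eta$ has exactly one point $(z,\theta)$ with $|z|\le R$, and that $\|P^\theta\|_p/|z|$ is within $\epsilon$ of $t$. The two events are independent, and together they give $|\|X\|_p-t|<2\epsilon$.

(b) We have $\|X\|_2^2=A+B^2$, where $A=\sum_j\sigma(\theta_j)^2z_j^{-2}$ and $B=\lim_Rm_R[\eta]$. Let $t>0$, $y\in\R$ and $c=\sqrt{2t}$. The exponential formula for Poisson processes and the symmetry $z\mapsto-z$ give
\[
\E\,e^{-tA+icyB}=\exp\Big\{-\rho\int_\T\int_\R\Big(1-e^{-t\sigma^2/z^2}\cos\frac{cy\mu}{z}\Big)dz\,d\theta\Big\}.
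\]
The integrand equals $\E\big(1-\cos(c(\mu y+\sigma G)/z)\big)$, and $\int_\R(1-\cos(b/z))\,dz=\pi|b|$. So the right-hand side is $e^{-c\pi\rho H(y)}$. Integrating over $y$ with respect to the standard normal distribution, we obtain
\[
\E\,e^{-t(A+B^2)}=\E\,e^{-c\pi\rho H(G)}.
\]
The result follows because $\E\,e^{-tb^2/G'^2}=e^{-cb}$ for $b\ge0$.
\end{proof}

\section{Sums over resonances}
\label{sec:res}

We use three auxiliary parameters,
\[
N_0=Ne^{-\sqrt L},\qquad K=e^{L^{1/4}},\qquad T=(2L)^{d+1}.
\]
A quantity is \emph{negligible} if it is $O(L^CK^{-1/2})$ for some constant $C$. Such a quantity decays faster than every power of $L$.

Let $\cK$ be the set of $k\in\Z^d$ with $k_1>0$ and all coordinates nonzero. For $k\in\cK$, put
\[
r(k)=|k_1\cdots k_d|,\qquad a_k=\frac1{L^dr(k)},\qquad g(k)=\gcd(k_1,\dots,k_d).
\]
Let $\cV(k)$ be the set of primitive vectors $v=(m,k)\in\Z^{d+1}$, and for $v\in\cV(k)$ put
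\[
\xi_v=m-k\cdot\alpha,\qquad Z_v=L^dk_1\cdots k_d\,\xi_v=\pm\xi_v/a_k .
\]
A sum over $\cV(k)$ of a function of $\xi_v$ depends only on $\alpha\bmod\Z^d$. Let $\cK_0=\{k\in\cK:r(k)\le N_0\}$. Let $\cV$ and $\cV_0$ be the unions of the sets $\cV(k)$ over $\cK$ and $\cK_0$ respectively. In sums over $v$, the letter $k$ always denotes the second component of $v$.

Let $q(k)$ be any one of $|k_i|$, $r(k)$, $k_1r(k)$, and let $J$ be an interval with $|J|\ge1$. Summing over one coordinate with the others fixed shows that
\begin{equation}\label{eq:sums}
\sum_{r(k)\le2^dN}a_k\ll1,\qquad
\sum_{r(k)\le2^dN,\ \log q(k)\in J}a_k\ll\frac{|J|}{L}.
\end{equation}
Also, $\sum_{k\in\cK,\,r(k)\le y}r(k)^{-1}\sim2^{d-1}(\log y)^d/d!$. Expanding $\phi(g)/g$ as a M\"obius sum over the divisors of $g$, and using dominated convergence, we obtain
\begin{equation}\label{eq:rho}
\sum_{k\in\cK_0}a_k\,\frac{\phi(g(k))}{g(k)}\to\rho .
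\end{equation}

\subsection{First and second moments}

Write $k=gk^*$ with $g=g(k)$, so that $\beta=k^*\cdot\alpha$ is uniform on $\T$. For integrable $\psi$, the function $\sum_{v\in\cV(k)}\psi(\xi_v)=\sum_{\gcd(m,g)=1}\psi(m-g\beta)$ is $1$-periodic in $\beta$. By unfolding, its Fourier series is
\begin{equation}\label{eq:Fourier}
\sum_{h\in\Z}\frac{c_g(h)}{g}\,\hat\psi(-h/g)\,e(hk^*\cdot\alpha).
\end{equation}
Here $c_g(h)$ is the Ramanujan sum, which satisfies $c_g(0)=\phi(g)$ and $|c_g(h)|\le\gcd(g,h)$.

\begin{lemma}\label{lem:mom}
Let $k,k'\in\cK$ and let $f:\R\to[0,\infty)$ be integrable.
\begin{itemize}
\item[(a)] $\E\sum_{v\in\cV(k)}f(Z_v)=a_k\frac{\phi(g(k))}{g(k)}\int f$.
\item[(b)] If $f$ is even and nonincreasing on $[0,\infty)$, then
\[
\E\sum_{v\in\cV(k),\,v'\in\cV(k'),\,v\ne v'}f(Z_v)f(Z_{v'})\le2a_ka_{k'}\Big(\int f\Big)^2.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) is the term $h=0$ of~\eqref{eq:Fourier}. In (b), $f$ is a mixture of indicators of symmetric intervals. So it suffices to show that the expected number of pairs $v\ne v'$ with $|\xi_v|\le\delta$, $|\xi_{v'}|\le\delta'$ is at most $8\delta\delta'$.

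If $k,k'$ are not parallel, then $k\cdot\alpha$ and $k'\cdot\alpha$ are independent and uniform on $\T$, and the expectation is at most $4\delta\delta'$. Otherwise $k=gk^*$, $k'=g'k^*$, and we use the overlap argument of Duffin \& Schaeffer~\cite{DuS}. The expectation is the total length of the intersections of intervals of radii $\delta/g$, $\delta'/g'$ centred at distinct reduced fractions $m/g\in[0,1)$ and $m'/g'\in\R$. Let $s\le s'$ be these two radii in increasing order. Each intersection has length at most $2s$, and is empty unless $0<|mg'-m'g|\le2s'gg'$. The integer $mg'-m'g$ is a multiple of $\gcd(g,g')$, and each multiple arises from at most $\gcd(g,g')$ pairs. Hence at most $4s'gg'$ pairs contribute, and the total is at most $8ss'gg'=8\delta\delta'$.
\end{proof}

Let $\cG$ be the event that $|Z_v|\ge1/L$ for all $v\in\cV$ with $r(k)\le2^dN$. By Lemma~\ref{lem:mom}(a), $\PP(\cG^c)\ll1/L$, and for $r(k)\le2^dN$,
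\begin{equation}\label{eq:abs}
\E\Big(1_\cG\sum_{v\in\cV(k),\,|Z_v|\le T}|Z_v|^{-1}\Big)\ll a_k\log L .
\end{equation}
By both parts of the lemma and~\eqref{eq:sums},
\begin{equation}\label{eq:count}
\big|\#\{v\in\cV_0:|Z_v|\le T\}\big|_2\ll T .
\end{equation}

\subsection{Separation of frequencies}

For $\Omega\ge1$, let $\Pi_\Omega$ be the orthogonal projection in $L^2(\T^d)$ onto the modes $e(n\cdot\alpha)$ with $|n_1|\le\Omega$. Then
\begin{equation}\label{eq:cov}
|\E(F\overline Y)-\E F\,\E\overline Y|\le|F-\Pi_\Omega F|_2\,|Y|_2+|F|_2\,|\Pi_\Omega Y-\E Y|_2 .
\end{equation}
If $F$ is $C^1$, then $|F-\Pi_\Omega F|_2\le\Omega^{-1}|\partial_1F|_2$, where $\partial_1=\partial/\partial\alpha_1$. The next lemma controls the last factor in~\eqref{eq:cov}.

\begin{lemma}\label{lem:low}
For each $k\in\cK$ with $r(k)\le N$, let $M_k\in[r(k),N]$ and let $\psi_k$ be a bounded measurable function with compact support. Suppose that
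\[
|\hat\psi_k(y)|\le A/M_k\quad\text{for }|y|\le M_k/K,
\]
and that $\psi_k=0$ unless $k_1M_k\ge K\Omega$. Then $Y=\sum_k\sum_{v\in\cV(k)}\psi_k(\xi_v)$ satisfies
\[
|\Pi_\Omega Y-\E Y|_2^2\ll A^2L^{d+5}K^{-1}.
\]
\end{lemma}

\begin{proof}
By~\eqref{eq:Fourier}, every nonzero frequency of $Y$ has the form $hk^*$ with $k^*\in\cK$ primitive and $h\ne0$. Its coefficient $\hat Y(hk^*)$ is a sum of contributions from the vectors $k=gk^*$, $g\le N$. If $|h|k_1^*\le\Omega$ and $\psi_k\ne0$, then $|h|\le gM_k/K$. Since $\sum_{g\le N}\gcd(g,h)/g\ll\tau(|h|)L$, the Cauchy--Schwarz inequality gives for such $h$ that
\[
|\hat Y(hk^*)|^2\ll A^2L\,\tau(|h|)\sum_{g:\ |h|\le gM_k/K}\frac{\gcd(g,h)}{gM_k^2},\qquad k=gk^*.
\]
For $y\le N^2$,
\[
\sum_{1\le h\le y}\tau(h)\gcd(g,h)\le\sum_{c\mid g}c\,\tau(c)\sum_{1\le h\le y/c}\tau(h)\ll\tau(g)^2\,yL .
\]
Summing over $h$ and $k^*$, we obtain
\[
|\Pi_\Omega Y-\E Y|_2^2\ll\frac{A^2L^2}{K}\sum_{r(k)\le N}\frac{\tau(g(k))^2}{M_k}
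\le\frac{A^2L^2}{K}\sum_{r(k)\le N}\frac{\tau(k_1)^2}{r(k)}.
\]
The last sum is $O(L^{d+3})$, since $\sum_{n\le N}\tau(n)^2/n\ll L^4$.
\end{proof}

\begin{defn}
A \emph{standard sum} is a function of the form
\[
Y=\sum_{v\in\cV_0}f_k(Z_v)\,e(\lambda\xi_v),
\]
where the $f_k$ are $C^1$ functions supported in $[-T,T]$ with $|f_k|+|f_k'|\ll1$ uniformly in $k$, and either $\lambda=0$ or $N/L\le|\lambda|\le2LN$. The $f_k$ and $\lambda$ do not depend on $\alpha$. Put $M_k=r(k)$ if $\lambda=0$ and $M_k=N$ otherwise. The \emph{level} of the term $v$ is $\log(k_1M_k)$.
\end{defn}

\begin{cor}\label{cor:standard}
A standard sum satisfies $|Y|_2\ll T$, and has the following properties.
\begin{itemize}
\item[(a)] If all nonzero terms have level at most $\log(\Omega/K)$, then $|Y-\Pi_\Omega Y|_2$ is negligible.
\item[(b)] If all nonzero terms have level at least $\log(K\Omega)$, then $|\Pi_\Omega Y-\E Y|_2$ is negligible.
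\item[(c)] If $\lambda\ne0$, then $\E Y$ is negligible.
\end{itemize}
\end{cor}

\begin{proof}
The bound on $|Y|_2$ follows from~\eqref{eq:count}. The $\alpha_1$-derivative of the term $v$ is $O(L^dk_1M_k)$ and vanishes for $|Z_v|>T$. So in case (a), $|\partial_1Y|_2\ll TL^d\Omega/K$, as required.

Let $\psi_k(\xi)=f_k(\pm\xi/a_k)e(\lambda\xi)$. If $\lambda=0$, then $|\hat\psi_k|\ll Ta_k\le T/M_k$. If $\lambda\ne0$ and $|y|\le N/K$, then $|\lambda-y|\ge N/(2L)$, and integration by parts gives $|\hat\psi_k(y)|\ll TL/N$. Hence (b) follows from Lemma~\ref{lem:low}. The second bound at $y=0$, together with $\#\cK_0\ll N_0L^{d-1}$, gives~(c).
\end{proof}

The following estimate supplies the cancellation among weak resonances.

\begin{lemma}\label{lem:var}
Let $R\ge1$. Let $Y$ be a standard sum in which every $f_k$ is odd and $|f_k(z)|\le\min\{R^{-1},|z|^{-1}\}$. Then $|Y|_2^2\ll R^{-1}+L^{-1/2}$.
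\end{lemma}

\begin{proof}
Write $Y=\sum_sY_s$, where $Y_s$ contains the terms with level in $[sL^{1/4},(s+1)L^{1/4})$. There are $O(L)$ values of $s$. Each $\E Y_s$ vanishes if $\lambda=0$, because $f_k$ is odd, and is negligible otherwise. If $s'\ge s+3$, then~\eqref{eq:cov} and Corollary~\ref{cor:standard} with $\Omega=K^{s+2}$ show that $\E(Y_s\overline{Y_{s'}})$ is negligible.

What remains is at most the sum of $\E|f_k(Z_v)f_{k'}(Z_{v'})|$ over pairs $v,v'$ whose levels differ by at most $3L^{1/4}$. By Lemma~\ref{lem:mom}(a), the pairs $v=v'$ contribute at most $\sum_ka_k\int|f_k|^2\ll R^{-1}$. For the other pairs we apply Lemma~\ref{lem:mom}(b) with $f(z)=\min\{1,|z|^{-1}\}1_{\{|z|\le T\}}$, whose integral is $O(\log L)$. By~\eqref{eq:sums}, they contribute $O(L^{-3/4}(\log L)^2)$.
\end{proof}

\subsection{The Poisson law}

Let $\cE_N\subset[0,1)$ be the union of the intervals $[a/q,a/q+N^{-2})$ over $a/q\in\cF_N$. These intervals are disjoint, so $\PP(\cE_N)\to3/\pi^2$. We call the distribution of $\alpha$ \emph{admissible} if either
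\begin{itemize}
\item[(A)] it is a fixed absolutely continuous probability measure on $\T^d$, or
\item[(B)] $d=1$ and it is normalised Lebesgue measure on $\cE_N$.
\end{itemize}
In both cases, events of small Lebesgue measure have small probability, uniformly in $N$. Case (B) is needed only for Example~\ref{ex:2}.

\begin{prop}\label{prop:Poisson}
Let $\eta_N=\sum_{v\in\cV_0}\delta_{(Z_v,\,N\xi_v\bmod1)}$. If the distribution of $\alpha$ is admissible, then $\eta_N\to_w\eta$ in the vague topology on $\R\times\T$.
\end{prop}

\begin{proof}
By the Laplace functional criterion~\cite[Proposition~3.19]{Resnick}, it suffices to show that the mean of
\[
F=\prod_{v\in\cV_0}\big(1+f(Z_v,N\xi_v)\big)
\]
tends to $\exp(\rho\iint f)$ for each continuous $f:\R\times\T\to(-1,0]$ with compact support. By Lemma~\ref{lem:mom}(a), we may replace $f$ by uniform approximations supported in a common compact set. Mollifying in $z$ and taking Fej\'er means in $\theta$, we can assume that $f$ is a trigonometric polynomial in $\theta$ whose coefficients are $C^1$ functions of $z$ supported in some fixed interval $[-R,R]$.

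Let $f_0(z)=\int_\T f(z,\theta)\,d\theta$ and $\tilde f=(f-f_0)/(1+f_0)$. Then $1+f=(1+f_0)(1+\tilde f)$, and $\tilde f$ is a trigonometric polynomial of the same kind with no constant term. Thus each $v$ supplies two factors of $F$:
\[
1+f_0(Z_v)\ \text{ at level }\log(k_1r(k)),\qquad
1+\tilde f(Z_v,N\xi_v)\ \text{ at level }\log(k_1N).
\]
All levels lie in $[0,2L)$, and the second level of $v$ exceeds the first by at least $\sqrt L$.

\smallskip\noindent\emph{Case (A).}
Since $0\le F\le1$, we can assume by approximation in $L^1$ that the density $\varphi$ of $\alpha$ is $C^1$. For integers $0\le s\le\lceil2\sqrt L\rceil$, let $F_s$ be the product of $\varphi$ and all factors of level less than $s\sqrt L$. The first of these functions is $\varphi$ and the last is $\varphi F$. Each $v$ contributes $1$, $1+f_0$ or $1+f$ to $F_s$, and these all lie in $[0,1]$. Hence $0\le F_s\ll1$. By the product rule and~\eqref{eq:count},
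\begin{equation}\label{eq:dF}
|\partial_1F_s|_2\ll TL^de^{s\sqrt L}.
\end{equation}

Let $J_s=[s\sqrt L,(s+1)\sqrt L)$. This interval contains at most one of the two levels of any $v$. Let $Y_s$ be the sum of the terms $f_0(Z_v)$ and $\tilde f(Z_v,N\xi_v)$ with level in $J_s$. Let $n_s$ be the number of $v\in\cV_0$ that have $|Z_v|\le R$ and a level in $J_s$. If $n_s\le1$ then $F_{s+1}=F_s(1+Y_s)$, and in all cases $|Y_s|\ll n_s$. Hence by Lemma~\ref{lem:mom}(b) and~\eqref{eq:sums},
\[
\E|F_{s+1}-F_s(1+Y_s)|\ll\E\,n_s(n_s-1)\ll L^{-1}.
\]
Write $Y_s=Y_s'+Y_s''$, where $Y_s'$ contains the terms of level less than $s\sqrt L+2L^{1/4}$. Then $\E|Y_s'|\ll L^{-3/4}$. The function $Y''_s$ is the sum of a bounded number of standard sums, with $\lambda\in N\Z$. Apply~\eqref{eq:cov} with $\Omega=Ke^{s\sqrt L}$. By~\eqref{eq:dF} and Corollary~\ref{cor:standard}(b), $\E(F_sY_s'')-\E F_s\,\E Y_s''$ is negligible. Altogether,
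\[
\E F_{s+1}=(1+\E Y_s)\,\E F_s+O(L^{-3/4}).
\]
There are $O(\sqrt L)$ steps, $\E F_0=1$, and $\E Y_s=O(L^{-1/2})$. Therefore
\[
\E(\varphi F)=\exp\Big(\sum_s\E Y_s\Big)+o(1).
\]
Finally, $\sum_s\E Y_s\to\rho\int f_0=\rho\iint f$ by Lemma~\ref{lem:mom}(a),~\eqref{eq:rho} and Corollary~\ref{cor:standard}(c).

\smallskip\noindent\emph{Case (B).}
By case (A) with $\varphi=1$, it suffices to show that the covariance of $F$ and $1_{\cE_N}$ tends to zero. All levels in $F$ are at most $\log(NN_0)$. So with $\Omega=KNN_0$, the argument for~\eqref{eq:dF} shows that $|F-\Pi_\Omega F|_2$ is negligible. Next,
\[
1_{\cE_N}=\sum_{k\le N}\sum_{v\in\cV(k)}\psi_k(\xi_v),\qquad\psi_k=1_{(-k/N^2,0]}.
\]
The terms with $k<K^2N_0$ have total integral at most $(K^2N_0/N)^2$, which is negligible. The other terms satisfy the hypotheses of Lemma~\ref{lem:low} with $M_k=N$ and $A=1$. We conclude using~\eqref{eq:cov}.
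\end{proof}

\section{Main theorem}
\label{sec:main}

For each $\alpha$, let
\[
\nu_N=\law(L^{-d}D_N)
\]
be the value distribution of the normalised discrepancy function. When $\alpha$ is random, $\nu_N$ is a random element of $\cW_p$. Recall the definitions of $X$ and $\nu$ from Section~\ref{sec:limit}.

\begin{thm}\label{thm:main}
Let $d\ge1$ and $1\le p<\infty$. Suppose that the distribution of $\alpha$ is absolutely continuous on $\T^d$ or, more generally, admissible. Then in both the sequence case and the lattice case, $\nu_N\to_w\nu$ in $\cW_p$. In particular,
\[
(\log N)^{-d}\,\|D_N\|_p\to_w\|X\|_p .
\]
\end{thm}

\begin{cor}
For almost every $\alpha\in\T^d$, every $t\in[0,\infty)$ is a limit point of the sequence $(\log N)^{-d}\|D_N\|_p$.
\end{cor}

\begin{proof}
Let $J\subset(0,\infty)$ be an open interval with rational endpoints and let $n\ge2$. Let $A$ be the set of $\alpha$ for which the sequence avoids $J$ for all $N\ge n$. If $\PP(A)>0$, then Theorem~\ref{thm:main} for normalised Lebesgue measure on $A$ shows that $\|X\|_p\notin J$ almost surely. This contradicts Proposition~\ref{prop:limit}(a).
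\end{proof}

\paragraph{Plan of the proof}
Put $R_N=L^{1/4}$. For $1\le R\le R_N$, define
\[
Q_R(x)=\sum_{v\in\cV_0}\chi(Z_v/R)\,\frac{P(\theta_v(x))}{Z_v},\qquad
\theta_v(x)=(Nx_0\xi_v,k_1x_1,\dots,k_dx_d).
\]
In Subsections~\ref{sec:sum} and~\ref{sec:approx}, we show that $L^{-d}D_N$ is close to $Q_{R_N}$ in $L^p$. In Subsection~\ref{sec:indep}, we show that $\law Q_R$ is close to $\nu_R[\eta_N]$. The choice of $R_N$ serves both steps. It is large enough to save a power of $L$ in the first, and small enough that the resonances in the second live on separate scales. Subsection~\ref{sec:end} combines these steps with the Poisson law.

\subsection{Poisson summation}
\label{sec:sum}

We use the following consequence of Beck's theorem~\cite{Beck}: for every $d\ge1$ and almost every $\alpha\in\T^d$, there is a constant $C(\alpha)$ such that for all large $N$,
\begin{equation}\label{eq:Beck}
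\sup_{0\le t\le N}\ \sup_{x_1,\dots,x_d\in[0,1]}|D(t,x_1,\dots,x_d)|\le C(\alpha)L^d(\log L)^2 .
\end{equation}

For $y\in[0,1]$, let $b_y(u)=1_{[0,y)}(\{u\})-y$. Define
\[
S_N(x)=\sum_{0\le n<Nx_0}\ \prod_{i=1}^db_{x_i}(n\alpha_i).
\]
For $J\subset\{1,\dots,d\}$, let $D_N^J$ be the discrepancy function formed from the coordinates $(\alpha_i,x_i)_{i\in J}$, with $D_N^\emptyset=\lceil Nx_0\rceil-Nx_0$. When the product is expanded, the volume terms cancel and we find that
\[
S_N=\sum_J(-1)^{d-|J|}\Big(\prod_{1\le i\le d,\ i\notin J}x_i\Big)D_N^J.
\]
Applying~\eqref{eq:Beck} in dimensions $1,\dots,d$, we have with high probability that
\begin{equation}\label{eq:sup}
\|S_N\|_\infty\le L^d(\log L)^3,\qquad\|D_N-S_N\|_\infty\le L^{d-1}(\log L)^3 .
\end{equation}

Next we make a smooth dyadic decomposition, as is usual in lattice point problems of this type (see for example~\cite{Skriganov}). Let $\omega_0=\chi$ and $\omega_j(u)=\chi(u/2^j)-\chi(u/2^{j-1})$ for $j\ge1$. These functions are nonnegative with sum $1$. For $j\in\Z_{\ge0}^d$, write $|j|=j_1+\dots+j_d$. For $k\in\cK$ and $\ell\ne0$, define
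\[
w_{k,\ell}(z)=\sum_{j:\ 2^{|j|}\le N}\chi\big(2^{|j|}\ell a_kz/L\big)\prod_{i=1}^d\omega_{j_i}(\ell k_i).
\]
In each nonzero term, $2^{|j|}$ is within a factor $2^d$ of $|\ell|^dr(k)$. So the modulus of the coefficient of $z$ is within a factor $2^d$ of $(|\ell|/L)^{d+1}$. It follows that for large $N$:
\begin{itemize}
\item[(W1)] $w_{k,\ell}$ is even, $0\le w_{k,\ell}\le1$ and $|w'_{k,\ell}|\ll(|\ell|/L)^{d+1}$;
\item[(W2)] $w_{k,\ell}(z)=0$ unless $r(k)\le2^dN$ and $|\ell|^{d+1}|z|\le T$;
\item[(W3)] $w_{k,\ell}(z)=1$ if $k\in\cK_0$, $|\ell|\le\sqrt L$ and $|z|\le2R_N$.
\end{itemize}

\begin{lemma}\label{lem:sum}
Let $Q(x)=\sum_{v\in\cV}\sum_{\ell\ne0}w_{k,\ell}(Z_v)Z_v^{-1}P_\ell(\theta_v(x))$. Then
\[
\E\|L^{-d}S_N-Q\|_1\ll L^{-1}.
\]
\end{lemma}

\begin{proof}
Fix $t=Nx_0\le N$. In this proof, errors are measured in $L^1$ with respect to $(\alpha,x_1,\dots,x_d)$, uniformly in $t$. Let $\kappa$ be the Schwartz function with $\hat\kappa=\chi$, and let $\kappa_\delta=\delta^{-1}\kappa(\cdot/\delta)$. Put $\Phi_y(\xi)=\int_0^ye(u\xi)\,du$.

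The dyadic pieces of $b_y$ are
\[
b_{y,j}(u)=\sum_{n\ne0}\omega_j(n)\Phi_y(n)e(-nu),\qquad j\ge0 .
\]
Since $b_y$ has variation at most $2$, the $L^1(\T)$ norm of $b_y-b_y*\kappa_\delta$ is $O(\delta)$. Hence $\int_\T|b_{y,j}(u)|\,du\ll2^{-j}$ and $b_y=\sum_jb_{y,j}$ almost everywhere. Moreover, $b_{y,j}(0)=\sum_{n\ne0}\omega_j(n)e(ny)/(2\pi in)$ is the $j$-th dyadic piece of the function $\frac12-\{y\}$. So in the same way, $\int_0^1|b_{y,j}(0)|\,dy\ll2^{-j}$. Consequently, for every $n\in\Z$ and $j\in\Z^d_{\ge0}$, the product
\[
B_j(n)=\prod_{i=1}^db_{x_i,j_i}(n\alpha_i)
\]
has $L^1$ norm $O(2^{-|j|})$.

Let $\gamma=1_{[0,t)}$. Then $S_N=\sum_j\sum_n\gamma(n)B_j(n)$, apart from an error $O(1)$ due to $n=0$. Discarding those $j$ with $2^{|j|}>N$ costs
\[
O\Big(N\sum_{2^{|j|}>N}2^{-|j|}\Big)=O(L^{d-1}).
\]
For each remaining $j$, replace $\gamma$ by $\gamma_j=\gamma*\kappa_\delta$ with $\delta=2^{|j|}/L$. We have $|\gamma(n)-\gamma_j(n)|\ll(1+\dist(n,\{0,t\})/\delta)^{-2}$, and the sum of this over $n$ is $O(1+\delta)$. So the replacement costs
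\[
O\Big(\sum_{2^{|j|}\le N}2^{-|j|}\big(1+2^{|j|}/L\big)\Big)=O(L^{d-1}).
\]

By the Poisson summation formula,
\[
\sum_n\gamma_j(n)B_j(n)=\sum_{(m,k)}\chi(2^{|j|}\xi/L)\,\Phi_t(\xi)\prod_{i=1}^d\omega_{j_i}(k_i)\Phi_{x_i}(k_i),
\]
where $\xi=m-k\cdot\alpha$ and the sum is over integer vectors with all $k_i\ne0$. Each such vector is uniquely of the form $\ell v$ with $v\in\cV$ and $\ell\ne0$. For $v=(m,k)\in\cV$,
\[
\Phi_t(\ell\xi_v)\prod_{i=1}^d\Phi_{x_i}(\ell k_i)=L^dZ_v^{-1}P_\ell(\theta_v(x)).
\]
Summing over $j$ with $2^{|j|}\le N$ gives $L^dQ$.
\end{proof}

\subsection{Approximation by the strong resonances}
\label{sec:approx}

\begin{prop}\label{prop:L1}
Uniformly for $1\le R\le R_N$,
\[
\E\big(1_\cG\|L^{-d}S_N-Q_R\|_1\big)\ll R^{-1/2}.
\]
\end{prop}

\begin{proof}
By Lemma~\ref{lem:sum}, we can replace $L^{-d}S_N$ by $Q$. Split $Q$ into three parts. The first consists of the terms with $v\notin\cV_0$. The second and third consist of the terms with $v\in\cV_0$, multiplied by $\chi(Z_v/R)$ and by $1-\chi(Z_v/R)$ respectively. We estimate each part in the seminorm $\E(1_\cG\|\cdot\|_1)$.

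By (W2), the first part involves only $N_0<r(k)\le2^dN$ and $|Z_v|\le T$. By~\eqref{eq:sums} and~\eqref{eq:abs}, it is $O(L^{-1/2}\log L)$.

By (W3), the second part differs from $Q_R$ only in the terms with $|\ell|>\sqrt L$. Since $|P_\ell|\le\ell^{-2}$, the difference is again $O(L^{-1/2}\log L)$ by~\eqref{eq:abs}.

In the third part $|Z_v|\ge1$, so $|\ell|\le2L$ by (W2). By~\eqref{eq:abs}, the region $x_0<1/L$ contributes $O(L^{-1}\log L)$. Now fix $\ell$, and fix $x$ with $x_0\ge1/L$. The sum over $v$ is
\begin{equation}\label{eq:third}
\frac{2^d}{(2\pi i\ell)^{d+1}}\sum_{v\in\cV_0}f_k(Z_v)\big(e(\ell Nx_0\xi_v)-1\big),
\end{equation}
where
\[
f_k(z)=\frac{(1-\chi(z/R))\,w_{k,\ell}(z)}{z}\prod_{j=1}^d\frac{e(\ell k_jx_j)-1}{2}.
\]
By (W1) and (W2), $f_k$ is odd and supported in $[-T,T]$, with $|f_k(z)|\le\min\{R^{-1},|z|^{-1}\}$ and $|f_k'|\ll1$. Also $N/L\le|\ell Nx_0|\le2LN$. Hence the sum in~\eqref{eq:third} is the difference of two standard sums to which Lemma~\ref{lem:var} applies. So the $L^2(\T^d)$ norm of~\eqref{eq:third} is $O(\ell^{-2}(R^{-1/2}+L^{-1/4}))$. Sum over $\ell$ and integrate over $x$. Since $R\le L^{1/4}$, all the errors are $O(R^{-1/2})$.
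\end{proof}

By~\eqref{eq:abs} and Markov's inequality, we have with high probability that
\begin{equation}\label{eq:total}
\sum_{v\in\cV_0,\ |Z_v|\le2R_N}|Z_v|^{-1}\le(\log L)^2 .
\end{equation}

\begin{cor}\label{cor:Lp}
For every $1\le p<\infty$, $\|L^{-d}D_N-Q_{R_N}\|_p\to0$ in probability.
\end{cor}

\begin{proof}
Let $\Delta=L^{-d}S_N-Q_{R_N}$. Since $R_N^{-1/2}=L^{-1/8}$, Proposition~\ref{prop:L1} shows that $\|\Delta\|_1\le L^{-1/10}$ with high probability. By~\eqref{eq:sup} and~\eqref{eq:total}, $\|\Delta\|_\infty\ll(\log L)^3$ with high probability. On the intersection of these events,
\[
\|\Delta\|_p^p\le\|\Delta\|_\infty^{p-1}\|\Delta\|_1\ll(\log L)^{3p}L^{-1/10}\to0 .
\]
The second estimate in~\eqref{eq:sup} allows us to pass from $S_N$ to $D_N$.
\end{proof}

\subsection{Independence of the phases}
\label{sec:indep}

Functions with widely separated frequencies are nearly independent, a classical principle that is also used in~\cite{Kesten60,DF20}. We need a version that is uniform in the number of frequencies.

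\begin{lemma}\label{lem:couple}
Let $\lambda_{j,i}$, for $1\le j\le n$ and $i\in I$, be real numbers. Suppose that $|\lambda_{j,i}|\ge L$, and that $|\lambda_{j,i}/\lambda_{j',i}|\notin(L^{-1},L)$ whenever $j\ne j'$. Let $c_j\in\R$ and $\theta_j\in\T$. If $x$ is uniform on $[0,1]^I$, and $U_1,\dots,U_n$ are independent and uniform on $\T^I$, then the laws of
\[
\sum_jc_jP^{\theta_j}\big((\lambda_{j,i}x_i)_{i\in I}\big)\qquad\text{and}\qquad\sum_jc_jP^{\theta_j}(U_j)
\]
are at $W_p$-distance $O(L^{-1/p}\sum_j|c_j|)$, uniformly in $n$.
\end{lemma}

\begin{proof}
Take variables $u_{j,i}$ that are uniform on $[0,1]$ and independent of each other and of $x$. Set
\[
x_i'=x_i+\sum_l\frac{u_{l,i}}{\lambda_{l,i}},\qquad
U_{j,i}=\lambda_{j,i}\Big(x_i+\sum_{l:\,|\lambda_{l,i}|\le|\lambda_{j,i}|}\frac{u_{l,i}}{\lambda_{l,i}}\Big)\bmod1 .
\]
For fixed $i$, order the indices $j$ by increasing $|\lambda_{j,i}|$. Then $U_{j,i}$ is $u_{j,i}$ plus a function of $x_i$ and the earlier variables $u_{l,i}$. So the $U_{j,i}$ are independent and uniform on $\T$. Summing a geometric series shows that $U_{j,i}$ is within $2/L$ of $\lambda_{j,i}x_i'\bmod1$. Since $P$ is Lipschitz, the first sum evaluated at $x'$ differs from the second by $O(L^{-1}\sum|c_j|)$.

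Each $x'_i$ is obtained from $x_i$ by an independent shift of size at most $2/L$. So the laws of $x$ and $x'$ are $O(1/L)$ apart in total variation. The first sum is $O(\sum|c_j|)$ everywhere on $\R^I$, so replacing $x'$ by $x$ moves its law by $O(L^{-1/p}\sum|c_j|)$ in $W_p$.
\end{proof}

\begin{prop}\label{prop:indep}
With high probability,
\[
\sup_{1\le R\le R_N}W_p\big(\law Q_R,\nu_R[\eta_N]\big)\ll L^{-1/p}(\log L)^2 .
\]
In the lattice case, the same bound holds on the same event if $Q_R(x)$ is replaced by $Q_R(\beta x_0,x_1,\dots,x_d)$, for any $\beta\in[1/L,1]$.
\end{prop}

\begin{proof}
Consider the vectors $v\in\cV_0$ with $|Z_v|\le2R_N$. By Lemma~\ref{lem:mom} and~\eqref{eq:sums}, the expected number of them with $|k_i|<L$ for some $i$ is $O(R_NL^{-1}\log L)$. Similarly, the expected number of pairs $v\ne v'$ of them such that
\[
r(k)/r(k')\in(L^{-3},L^3)\qquad\text{or}\qquad|k_i/k_i'|\in(L^{-1},L)\text{ for some }i
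\]
is $O(R_N^2L^{-1}\log L)$. Both bounds tend to zero. So with high probability there are no such vectors or pairs, and in addition $\cG$ and~\eqref{eq:total} hold.

On this event, put $\lambda_{v,i}=k_i$ for $i\ge1$. In the lattice case, also put $\lambda_{v,0}=\beta N\xi_v$. We have $|\xi_v|=a_k|Z_v|$ with $L^{-1}\le|Z_v|\le2L^{1/4}$. Hence $|\lambda_{v,0}|\ge L^{-d-2}e^{\sqrt L}\ge L$, and for $v\ne v'$ the numbers $|\lambda_{v,0}|$, $|\lambda_{v',0}|$ differ by a factor of at least $L^3/(2L^{5/4})\ge L$. Now apply Lemma~\ref{lem:couple}, with coefficients $\chi(Z_v/R)/Z_v$ and parameters $N\xi_v\bmod1$, and use~\eqref{eq:total}.
\end{proof}

\subsection{Completion of the proof}
\label{sec:end}

Fix $R\ge1$. By Corollary~\ref{cor:Lp} and Proposition~\ref{prop:indep}, $W_p(\nu_N,\nu_{R_N}[\eta_N])\to0$ in probability. Since the mean is Lipschitz on $\cW_p$, Proposition~\ref{prop:indep} also gives
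\[
\big|m_{R_N}[\eta_N]-m_R[\eta_N]\big|\le\|Q_{R_N}-Q_R\|_1+o(1)
\]
with high probability. Hence by~\eqref{eq:MZ},
\[
W_p\big(\nu_N,\nu_R[\eta_N]\big)\ll\Big(\sum_{v\in\cV_0,\,|Z_v|>R}Z_v^{-2}\Big)^{1/2}+1_\cG\|Q_{R_N}-Q_R\|_1+\epsilon_N,
\]
where $\epsilon_N\to0$ in probability. The first two terms have expectation $O(R^{-1/2})$, by Lemma~\ref{lem:mom}(a) and Proposition~\ref{prop:L1}. So for every $\epsilon>0$,
\begin{equation}\label{eq:trunc}
\lim_{R\to\infty}\limsup_{N\to\infty}\PP\big(W_p(\nu_N,\nu_R[\eta_N])>\epsilon\big)=0 .
\end{equation}
It follows that~\eqref{eq:trunc} also holds for every admissible distribution in place of $\PP$.

The map $\nu_R[\,\cdot\,]$ into $\cW_p$ is vaguely continuous at every configuration with no point on $\{0\}\times\T$. Indeed, it involves only finitely many points and depends continuously on each of them. By Proposition~\ref{prop:Poisson}, $\nu_R[\eta_N]\to_w\nu_R[\eta]$ for each $R$. By construction, $\nu_R[\eta]\to\nu$ in probability as $R\to\infty$. Together with~\eqref{eq:trunc}, these two facts imply that $\nu_N\to_w\nu$, see~\cite[Theorem~3.2]{Billingsley}. The statement about norms follows since the $p$-th absolute moment is continuous on $\cW_p$. This proves Theorem~\ref{thm:main}.\qed

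\section{Examples}
\label{sec:ex}

We now justify the statements in Section~\ref{sec:informal}. Subsection~\ref{sec:irr} deals with random real frequencies and Subsection~\ref{sec:rat} with Farey fractions.

\subsection{Examples with irrational frequencies}
\label{sec:irr}

By Theorem~\ref{thm:main} and Proposition~\ref{prop:limit}(b), it remains only to compute the mean and variance of the profile.

\begin{example}[Examples~\ref{ex:1} and~\ref{ex:4} revisited]
In the lattice case, $\mu$ and $\sigma$ do not depend on $\theta$. For $\ell,\ell'\ne0$, the integral of $(e(\ell u)-1)(e(-\ell'u)-1)$ over $\T$ is $2$ if $\ell=\ell'$ and $1$ otherwise. Hence by~\eqref{eq:P},
\[
\mu=\sum_{\ell\ne0}\frac{1}{(-2\pi i\ell)^{d+1}},\qquad
\sigma^2=(2^{d+1}-1)\,\frac{2\zeta(2d+2)}{(2\pi)^{2d+2}},
\]
and for every $d\ge1$,
\begin{equation}\label{eq:general}
\frac{\|D_N\|_2}{(\log N)^d}\to_w\frac{2^{d-1}\pi}{d!\,\zeta(d+1)}\cdot\frac{h_\sigma(\mu G)}{|G'|}.
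\end{equation}

For $d=1$, we have $\pi\rho=6/\pi$, $\mu=-1/12$ and $\sigma^2=1/240$. So $h_\sigma(\mu G)=\frac1{12}h_{\sqrt{3/5}}(G)$, which gives~\eqref{eq:Borda}.

For $d$ even, $\mu=0$ and $h_\sigma(0)=\sigma\sqrt{2/\pi}$. The square of the limit is then $2\pi\rho^2\sigma^2/G'^2$, and $2\pi\rho^2\sigma^2=c_d$.
\end{example}

\begin{example}[Example~\ref{ex:3} revisited]
For $d=1$, summing the series~\eqref{eq:P} gives
\[
P(\theta,u)=\max\{\theta+u-1,0\}-\theta u,\qquad\theta,u\in[0,1].
\]
So in the sequence case, the values of $P^\theta$ are uniformly distributed on $[-\theta(1-\theta),0]$. Thus $\mu(\theta)=-\frac12\theta(1-\theta)$ and $\sigma(\theta)=|\mu(\theta)|/\sqrt3$. It follows that $H=\frac1{12}h_{\sqrt{1/3}}$, as required.
\end{example}

\subsection{Examples with rational frequencies}
\label{sec:rat}

\begin{example}[Example~\ref{ex:2} revisited]
We work in the lattice case with $d=1$. Choose $a/q$ uniformly from $\cF_N$, and then choose $\alpha$ uniformly from $[a/q,a/q+N^{-2})$. Then $\alpha$ has the admissible distribution~(B). Put $\beta=q/N$. The probability that $\beta<\epsilon$ is $O(\epsilon^2)$. In particular, $1/\beta$ is tight and $\log q/L\to1$ in probability.

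For $0\le n<q$, the points $\{na/q\}$ are distinct multiples of $1/q$, and $0\le\{n\alpha\}-\{na/q\}<1/q$. So for each $x_1$, at most one of these points crosses $x_1$ when $a/q$ is replaced by $\alpha$. Therefore
\[
|D^{a/q}(x_0,x_1)-D_N(\beta x_0,x_1)|\le1 .
\]
Replacing $x_0$ by $\beta x_0$ increases $L^p$ norms by a factor of at most $\beta^{-1/p}$. Hence by Corollary~\ref{cor:Lp}, the $L^p$ distance between $L^{-1}D^{a/q}$ and $Q_{R_N}(\beta x_0,x_1)$ tends to zero in probability. By Proposition~\ref{prop:indep}, both $\law(L^{-1}D^{a/q})$ and $\nu_N$ are then within $o(1)$ of $\nu_{R_N}[\eta_N]$ in $W_p$, in probability. Theorem~\ref{thm:main} now gives
\[
\law\big(D^{a/q}/\log q\big)\to_w\nu\quad\text{in }\cW_p,\qquad
\|D^{a/q}\|_p/\log q\to_w\|X\|_p ,
\]
for every $1\le p<\infty$. (The fraction with $q=1$ has vanishing probability and is ignored.) For $p=2$, the limit is the one in~\eqref{eq:Borda}.
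\end{example}

\begin{thebibliography}{BFH}

\bibitem[Be]{Beck}
J.~Beck. Probabilistic Diophantine approximation, I. Kronecker sequences. \emph{Ann. of Math.} \textbf{140} (1994) 451--502.

\bibitem[Bi]{Billingsley}
P.~Billingsley. \emph{Convergence of probability measures}. Second edition, Wiley, New York, 1999.

\bibitem[BG]{BG}
M.~Bj\"orklund and A.~Gorodnik. Poisson approximation and Weibull asymptotics in the geometry of numbers. \url{https://arxiv.org/abs/2201.05116}.

\bibitem[Bo]{Borda}
B.~Borda. Optimal and typical $L^2$ discrepancy of 2-dimensional lattices. \url{https://arxiv.org/abs/2112.01802}.

\bibitem[BFH]{BFH}
B.~Borda, L.~Fr\"uhwirth and M.~Hauke. Limit laws for cotangent and Diophantine sums. \url{https://arxiv.org/abs/2308.12085}.

\bibitem[D]{Davenport}
H.~Davenport. Note on irregularities of distribution. \emph{Mathematika} \textbf{3} (1956) 131--135.

\bibitem[DF1]{DF15}
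D.~Dolgopyat and B.~Fayad. Limit theorems for toral translations. \emph{Proc. Sympos. Pure Math.} \textbf{89} (2015) 227--277. \url{https://arxiv.org/abs/2006.11748}.

\bibitem[DF2]{DF20}
D.~Dolgopyat and B.~Fayad. Deviations of ergodic sums for toral translations II. Boxes. \emph{Publ. Math. Inst. Hautes \'Etudes Sci.} \textbf{132} (2020) 293--352.

\bibitem[DS]{DS}
D.~Dolgopyat and O.~Sarig. Quenched and annealed temporal limit theorems for circle rotations. \emph{Ast\'erisque} \textbf{415} (2020) 59--85.

\bibitem[DuS]{DuS}
R.~J. Duffin and A.~C. Schaeffer. Khintchine's problem in metric Diophantine approximation. \emph{Duke Math. J.} \textbf{8} (1941) 243--255.

\bibitem[K1]{Kesten60}
H.~Kesten. Uniform distribution mod 1. \emph{Ann. of Math.} \textbf{71} (1960) 445--471. Part II, \emph{Acta Arith.} \textbf{7} (1962) 355--380.

\bibitem[K2]{Kesten64}
H.~Kesten. The discrepancy of random sequences $\{kx\}$. \emph{Acta Arith.} \textbf{10} (1964) 183--213.

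\bibitem[Re]{Resnick}
S.~I. Resnick. \emph{Extreme values, regular variation, and point processes}. Springer, New York, 1987.

\bibitem[Ro]{Roth}
K.~F. Roth. On irregularities of distribution. \emph{Mathematika} \textbf{1} (1954) 73--79.

\bibitem[S]{Skriganov}
M.~M. Skriganov. Ergodic theory on $SL(n)$, Diophantine approximations and anomalies in the lattice point problem. \emph{Invent. Math.} \textbf{132} (1998) 1--72.

\bibitem[V]{Villani}
C.~Villani. \emph{Optimal transport: old and new}. Springer, Berlin, 2009.

\end{thebibliography}
\end{document}
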